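\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\omult}{omult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divi}{div}

\title[The $\alpha$-invariant of Fano weighted hypersurfaces]{A short proof of the $\alpha$-invariant bound for Fano weighted hypersurfaces}
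\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \subset \bP(a_0,\ldots,a_n)$ be a well-formed quasi-smooth Fano hypersurface of index $1$ whose degree $d$ is a multiple of every weight. We give a short proof that $\alpha(X) \ge (d-1)/d$, and that $\alpha(X)\ge 1$ when no weight equals $1$. It follows that $X$ is K-stable.

This contains a theorem of Sano and Tasin and removes its extra hypotheses and its exceptional case. We also answer their question on multiplicities along curves.
\end{abstract}

\maketitle

\section{Introduction}

For a log terminal Fano variety $X$, Tian's \emph{$\alpha$-invariant} \cite{Tia87} can be written as
$$
\alpha(X)=\inf\{\lct(X,D) \mid 0\le D\sim_{\bQ}-K_X\}.
$$
It enters the theory of K-stability through two criteria.
\begin{enumerate}
\item[(K1)] If $\alpha(X)>\dim X/(\dim X+1)$, then $X$ is K-stable \cite[Theorem 1.4]{OS12}. If moreover $X$ has quotient singularities, it carries an orbifold K\"ahler--Einstein metric \cite[Section 6]{DK01}.
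\item[(K2)] If $X$ is smooth, $\dim X\ge2$ and $\alpha(X)\ge \dim X/(\dim X+1)$, then $X$ is K-stable and carries a K\"ahler--Einstein metric \cite[Main Theorem]{Fuj19}.
\end{enumerate}

Smooth hypersurfaces of degree $n$ in $\bP^n$ satisfy $\alpha\ge (n-1)/n$ by work of Pukhlikov and Cheltsov \cite{Puk98,Che01}. Sano and Tasin \cite{ST21} extended this bound to several classes of weighted hypersurfaces of index $1$ whose weights divide the degree. They later obtained the K-stability of all such hypersurfaces by the Abban--Zhuang method \cite{ST24}; see \cite{CFST26} for further results in that direction. Those two papers estimate the $\delta$-invariant. For the bound on $\alpha$, the proof in \cite{ST21} is the only earlier one we know of.

The aim of this note is to give a short and uniform proof of the following statement.

\begin{theorem}\label{thm:main}
Let $n\ge 3$ and let $X \subset \bP(a_0,\ldots,a_n)$ be a well-formed quasi-smooth hypersurface of degree $d=\sum_k a_k-1$, where every $a_k$ divides $d$. Then
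$$
\alpha(X)\ge \frac{d-1}{d},
$$
and $\alpha(X)\ge 1$ if all the weights are at least $2$. The variety $X$ is K-stable and carries a K\"ahler--Einstein metric.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorems 1.1 and 1.4]{ST21}. The first of these assumes that $X$ is general, or that at most two weights exceed $1$, or that $\dim X\le 3$, or that $X$ is smooth of dimension at most $49$. The second is conditional on \cite[Question 1.3]{ST21}. Both give only $\alpha(X)\ge (d-2)/d$ when $2$ and $d/2\ge3$ occur among the weights. The condition $n\ge3$ is implicit there: for $n=2$ the numerical hypotheses leave only the plane conic, which is not K-stable.
\end{remark}

We deduce Theorem \ref{thm:main} from two results which need no assumption on the index or on divisibility. The first answers \cite[Question 1.3]{ST21}, which asks for the bound $1$.

\begin{theorem}\label{thm:mult}
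Let $n\ge3$, let $X=(F=0)\subset\bP(a_0,\ldots,a_n)$ be a well-formed quasi-smooth hypersurface of degree $d$, and let $D\sim_{\bQ}\cO_X(1)$ be an effective $\bQ$-divisor. Put $a_{\min}:=\min_k a_k$. Then the orbifold multiplicity of $D$ along any irreducible curve $C\subset X$ satisfies
$$
\omult_C D\le \frac{1}{a_{\min}}.
$$
\end{theorem}

\begin{theorem}\label{thm:lct}
In the setting of Theorem \ref{thm:mult}, suppose that $\lct(X,D)<a_{\min}$. Then there is a point $[q_0:\cdots:q_n]\in X$ such that, for every $i$ with $\frac{\partial F}{\partial z_i}(q)\neq0$,
$$
\lct(X,D)\ge \frac{a_i}{d}\Big(\sum_{k\ne i}a_k-r_i\Big),
\qquad\text{where } r_i:=\gcd\{a_k \mid k\neq i,\ q_k\neq0\}.
$$
\end{theorem}

Both proofs take place on the affine cone over $X$. In Section \ref{sec:mult} we prove Theorem \ref{thm:mult} by running Pukhlikov's residual curve argument (\cite[Section 3]{Puk98}, \cite[Statement 3.3]{Che01}) along the curves $x+(s^{a_0}y_0,\ldots,s^{a_n}y_n)$ in place of lines. This makes the smooth covers of \cite{ST21} unnecessary, along with the classification lists used to construct them.

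Section \ref{sec:jets} contains a dimension count on jet schemes. Its basic device, dividing a jet through the vertex of a cone by $t$, is due to Ein and Musta\c{t}\u{a} (\cite{EM01}, see also \cite[Theorem 0.2]{dFEM03}). What we add is the treatment of weights, and the observation that the count applies to a single \'etale-local factor of a polynomial. In Section \ref{sec:lct} we combine it with a coordinate projection, an idea taken from \cite[Proposition 4.3]{ST21}, to get Theorem \ref{thm:lct}. The count replaces the connectedness theorem, Nadel vanishing for Weil divisors, and the case analysis for singular points and non-well-formed targets.

Theorem \ref{thm:main} then follows in Section \ref{sec:proof} from a few lines of arithmetic. Since there is no exceptional case, (K1) and (K2) are the only facts about K-stability that we use.

\begin{notation}\label{not}
The ground field is $\bC$, varieties are irreducible, and $n\ge3$. The variable $z_k$ has degree $a_k$, and $u\cdot z:=(u^{a_0}z_0,\ldots,u^{a_n}z_n)$. For $X=(F=0)$ we write $F_k:=\partial F/\partial z_k$. We denote by $C_X\subset\bA^{n+1}$ the affine cone and put $C'_X:=C_X\setminus\{0\}$. The hypersurface $X$ is \emph{quasi-smooth} if the $F_k$ have no common zero on $C'_X$; then $F$ is irreducible. It is \emph{well-formed} if any $n$ of the weights have greatest common divisor $1$ and $X$ meets the singular locus of $\bP(a_0,\ldots,a_n)$ in codimension at least $2$. We assume both conditions throughout.

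We have $\cO_X(-K_X)\simeq\cO_X(\sum_k a_k-d)$, and $H^0(X,\cO_X(m))$ is the degree $m$ part of $\bC[z_0,\ldots,z_n]/(F)$ (see \cite{IF00}). Hence an effective $D\sim_{\bQ}\cO_X(1)$ can be written as $D=\frac1m(G=0)$, where $G$ is homogeneous of degree $m>0$ and $F\nmid G$.

The chart $(z_j\ne0)\subset X$ is the quotient of $X_j:=C_X\cap(z_j=1)$ by a cyclic group acting freely in codimension $1$. The action map $\bC^*\times X_j\to C_X\cap(z_j\neq0)$ is \'etale and surjective. By \cite[Proposition 5.20]{KM98} and the definition of $\omult$ as the multiplicity on the smooth chart $X_j$, we get
\begin{equation}\label{eq:cone}
\lct(X,D)=m\cdot\lct(C'_X,\divi G),\qquad \omult_{[x]}D=\frac1m\mult_xG .
\end{equation}
Here $\mult_xG$ is the vanishing order at $x$ of $G$ as a function on the smooth variety $C'_X$.
\end{notation}

\section{A multiplicity estimate}\label{sec:mult}

\begin{lemma}\label{lem:mult}
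Let $G$ be homogeneous of degree $m$ with $F\nmid G$. Let $S\subset C_X$ be a closed $\bC^*$-invariant subvariety with $\dim S\ge2$, and let $\mu\ge0$ be an integer such that $\mult_xG\ge\mu$ for all $x\in S\setminus\{0\}$. Then $a_{\min}\,\mu\le m$.
\end{lemma}

\begin{proof}
Write $a:=a_{\min}$. Choose $y\in C_X$ with $G(y)\neq0$ and define
$$
\phi\colon S\times\bA^1\to\bA^{n+1},\qquad \phi(x,s):=x+s\cdot y .
$$
This map is $\bC^*$-equivariant if $s$ has weight $1$. We have $0\in S$ and $\phi(0,1)=y$, so we can take an irreducible component $R$ of $(F\circ\phi=0)$ through $(0,1)$. Then $\dim R\ge2$. As $R$ is closed and invariant, it contains $\{0\}\times\bA^1$. Consider the rational function
$$
h:=\frac{G\circ\phi}{s^{a\mu}}
$$
on $R$, which is regular where $s\ne0$.

Let $(x_0,0)\in R$ with $x_0\ne0$. For $(x,s)\in R$ near $(x_0,0)$, both $x$ and $\phi(x,s)$ are points of the manifold $C'_X$ near $x_0$, and their distance is $O(|s|^a)$. Since $\mult_xG\ge\mu$, Taylor's formula in a chart around $x_0$ gives $G(\phi(x,s))=O(|s|^{a\mu})$, uniformly in $x$. Thus $h$ is locally bounded on $R\setminus\{(0,0)\}$.

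It follows that on the normalization of $R$ the function $h$ has no poles outside a finite set. As $\dim R\ge 2$, it is regular on the whole normalization. Hence $h$ is also bounded near $(0,0)$. But $h(0,s)=s^{m-a\mu}G(y)$, and so $m\ge a\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Write $D=\frac1m(G=0)$ and let $S$ be the cone over $C$. By \eqref{eq:cone} and upper semicontinuity of the multiplicity, Lemma \ref{lem:mult} applies with $\mu=m\cdot\omult_CD$.
\end{proof}

\section{An Ein--Musta\c{t}\u{a} type inequality}\label{sec:jets}

For an integer $\ell\ge1$ put $\Lambda:=\bC[t]/(t^\ell)$. The order of an element of $\Lambda$ is the largest $k\le\ell$ such that $t^k$ divides it. If $U$ is a smooth affine variety, its jet space $J(U):=U(\Lambda)$ is a smooth variety of dimension $\ell\dim U$. An \'etale morphism $p\colon U\to V$ induces an \'etale morphism $J(U)=U\times_VJ(V)\to J(V)$, which we also call $p$.

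For a regular function $f$ on $U$ and a closed subvariety $W\subset J(U)$, set
$$
\ord_Wf:=\min_{\gamma\in W}\ord f(\gamma).
$$
The minimum is attained on a dense open subset of $W$. Hence $\ord_W(ff')=\ord_Wf+\ord_Wf'$ whenever the left side is less than $\ell$.

We need two standard facts. The first is one half of Musta\c{t}\u{a}'s formula for the log canonical threshold (\cite[Corollary 0.2]{Mus02}, \cite[Corollary B]{ELM04}). The second is \cite[Theorem 2.1 and Example 2.5]{ELM04}, truncated at a finite level.
\begin{enumerate}
\item[(J1)] If $(U,\lambda\divi g)$ is log canonical, then $\codim W\ge\lambda\ord_Wg$ for every closed subvariety $W\subset J(U)$.
\item[(J2)] Let $E$ be a prime divisor over $U$ with log discrepancy $A_U(E)$, and let $M\ge1$ be an integer. For all $\ell\gg0$ there is a closed subvariety $W\subset J(U)$ of codimension $MA_U(E)$ such that $\ord_Wf=\min\{\ell,\,M\ord_Ef\}$ for every regular function $f$.
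\end{enumerate}

\begin{proposition}\label{prop:jets}
Let $\bC^*$ act on $\bA^n$ with positive weights $b_1,\ldots,b_n$, and let $P\neq0$ be a homogeneous polynomial of degree $e$ for these weights. Let $p\colon U\to\bA^n$ be an equivariant \'etale morphism from an affine $\bC^*$-variety, and let $g$ be a homogeneous regular function on $U$ which divides $p^*P$.

Assume that $(U,\lambda\divi g)$ is log canonical and has a log canonical centre contained in an orbit $\bC^*\cdot q$, with $y:=p(q)\ne0$. Then
$$
\lambda e\ge b-r,\qquad\text{where } b:=\sum_{k=1}^nb_k \text{ and } r:=\gcd\{b_k\mid y_k\neq0\}.
$$
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor over $U$ with centre in $\bC^*\cdot q$ and $A_U(E)=\lambda\ord_Eg$. Fix an integer $M>\max_kb_k^2$. Take $\ell$ and $W$ as in (J2), with $\ell>M\ord_E(p^*P)$; in particular $\ell>M$. Then
$$
w:=\codim W=\lambda\ord_Wg .
$$
We shall enlarge $W$ so that its codimension drops by at least $b-r$, while the order of $g$ drops by at most $e$.

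By (J1), $W$ is an irreducible component of $\{\gamma\mid\ord g(\gamma)\ge\ord_Wg\}$. Since $g$ is homogeneous, the connected group $\Lambda^*=J(\bC^*)$ preserves this set, and hence preserves $W$. Let $Z$ be the closure of $p(W)$ in $J(\bA^n)=\Lambda^n$. It is irreducible of codimension $w$ and stable under $\Lambda^*$. As $\Lambda^*$ is dense in $\Lambda$, it is also stable under the linear map
$$
\tau\colon\Lambda^n\to\Lambda^n,\qquad \tau(\gamma):=t\cdot\gamma=(t^{b_1}\gamma_1,\ldots,t^{b_n}\gamma_n).
$$
The image of $\tau$ is the linear subspace $L:=\{\gamma\mid \ord\gamma_k\ge b_k\text{ for all }k\}$, which has codimension $b$.

\begin{claim}\label{cl:equations}
The set $Z\cap L$ is cut out in $Z$ by $r$ equations.
\end{claim}

\begin{proof}[Proof of Claim]
Let $x_1,\ldots,x_n$ be the coordinates on $\bA^n$ and fix $j$ with $y_j\neq0$. The binomials $y_j^{b_k}x_k^{b_j}-y_k^{b_j}x_j^{b_k}$ vanish on $\bC^*\cdot y$. Their pull-backs vanish on the centre of $E$, so they have order at least $M$ along $W$. Thus every $\gamma\in Z$ satisfies
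$$
y_j^{b_k}\gamma_k^{b_j}\equiv y_k^{b_j}\gamma_j^{b_k}\pmod{t^M}\qquad\text{for all }k .
$$
Recall that $M>b_jb_k$. If $\ord\gamma_j\ge b_j$, these congruences give $\gamma\in L$. If $\ord\gamma_j<b_j$, they give $b_j\ord\gamma_k=b_k\ord\gamma_j$ whenever $y_k\ne0$. In that case $b_j$ divides $r\ord\gamma_j$, so $\ord\gamma_j=\nu b_j/r$ for some $\nu\in\{0,\ldots,r-1\}$. Therefore a jet $\gamma\in Z$ lies in $L$ if and only if the coefficients of these $r$ powers $t^{\nu b_j/r}$ in $\gamma_j$ vanish.
\end{proof}

By Claim \ref{cl:equations} and Krull's principal ideal theorem, \emph{every} irreducible component of $Z\cap L$ has codimension at most $w+r-b$ in $L$. The morphism $\tau\circ p\colon J(U)\to L$ is smooth, so the same bound holds for every component of $(\tau\circ p)^{-1}(Z)$ in $J(U)$. This set contains $W$, because $\tau(Z)\subset Z$. Choose a component $W'$ of it with $W\subset W'$. Then
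\begin{equation}\label{eq:codim}
\codim W'\le w+r-b .
\end{equation}

For $\gamma\in W'$ we have $t^eP(p(\gamma))=P(\tau(p(\gamma)))$ and $\tau(p(\gamma))\in Z$. Hence
$$
\ord_{W'}(p^*P)\ge\ord_W(p^*P)-e .
$$
Write $p^*P=gh$. The inclusion $W\subset W'$ gives $\ord_{W'}h\le\ord_Wh$. It also gives $\ord_{W'}(p^*P)\le\ord_W(p^*P)<\ell$, so the orders of $g$ and $h$ add along both $W$ and $W'$. It follows that
\begin{equation}\label{eq:order}
\ord_{W'}g\ge\ord_Wg-e .
\end{equation}
Now \eqref{eq:codim}, (J1) and \eqref{eq:order} yield
\[
w+r-b\ \ge\ \codim W'\ \ge\ \lambda\ord_{W'}g\ \ge\ w-\lambda e. \qedhere
\]
\end{proof}

\begin{remark}
Nothing is assumed about the singularities of $h$. This matters in the next section, where $P$ vanishes on the image of $D$ under a projection that is not generic. Other points of $D$ in the fibre of $q$ may add branches to the image, and then $(\bA^n,\lambda\divi P)$ need not be log canonical near $y$. The choice $W'\supset W$ discards these branches. We therefore never have to identify $D$ locally with its image, as is done in the proof of \cite[Proposition 4.3]{ST21}.
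\end{remark}

\section{Lct estimate}\label{sec:lct}

We shall use Euler's identity in the form
\begin{equation}\label{eq:euler}
\sum_{k=0}^na_kq_kF_k(q)=0\qquad\text{for }q\in C_X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lct}]
Write $D=\frac1m(G=0)$ and put $\lambda:=\lct(C'_X,\divi G)$. By \eqref{eq:cone} we have $m\lambda=\lct(X,D)<a_{\min}$.

The non-klt locus of $(C'_X,\lambda\divi G)$ is non-empty, closed in $C'_X$ and $\bC^*$-invariant. At each of its points $x$ we have $\mult_xG\ge1/\lambda>m/a_{\min}$, because the log canonical threshold of a function on a smooth germ is at least the inverse of its multiplicity \cite[Lemma 8.10]{Kol97}. By Lemma \ref{lem:mult} this locus has no component of dimension at least $2$, so it is a finite union of orbits. Let $\bC^*\cdot q$ be one which contains a log canonical centre.

Suppose that $F_i(q)\neq0$. By \eqref{eq:euler}, $q_i$ cannot be the only non-zero coordinate of $q$. So there is $j\ne i$ with $q_j\neq0$, and $r_i$ is well defined. The set
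$$
U:=C_X\cap(z_jF_i\neq0)
$$
is an invariant affine open subset of $C'_X$ containing $q$. The projection $p\colon U\to\bA^n$ which forgets $z_i$ is equivariant and \'etale, and $p(q)\ne0$.

Let $P$ be the resultant of $F$ and $G$ with respect to $z_i$. It is non-zero because $F$ is irreducible, involves $z_i$ and does not divide $G$. It lies in the ideal $(F,G)$, so $G$ divides $p^*P$ on $U$. Let $d'\le d/a_i$ and $m'\le m/a_i$ be the degrees of $F$ and $G$ as polynomials in $z_i$ (if $m'=0$, then $P=G^{d'}$). Then $P$ is homogeneous of degree
$$
e=dm'+md'-a_id'm'=\frac{dm-(d-a_id')(m-a_im')}{a_i}\le\frac{dm}{a_i}.
$$
Proposition \ref{prop:jets}, applied to $g=G|_U$, gives
\[
\frac{d}{a_i}\lct(X,D)=\lambda\,\frac{dm}{a_i}\ \ge\ \lambda e\ \ge\ \sum_{k\neq i}a_k-r_i . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
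Let $D\sim_{\bQ}-K_X\sim\cO_X(1)$ be an effective $\bQ$-divisor with $c:=\lct(X,D)<1$. Both bounds on $\alpha(X)$ follow once we show that some weight equals $1$ and that $c\ge(d-1)/d$.

Take $q$ as in Theorem \ref{thm:lct}. Among the indices $i$ with $F_i(q)\neq0$, choose one with $a_i$ maximal. We first check that
$$
r_i\le a_i .
$$
If $q_i\neq0$, then \eqref{eq:euler} provides $j\neq i$ with $q_jF_j(q)\neq0$, and so $r_i\le a_j\le a_i$. If $q_i=0$, then $r_i$ divides the degree of every monomial that does not vanish at $q$. Since $F_i(q)\ne0$, it divides $d-a_i$. It also divides $d$, as every weight does. Hence it divides $a_i$.

Put $d_i:=d/a_i$, which is an integer, and
$$
\sigma:=\sum_{k\ne i}a_k-r_i=d+1-a_i-r_i .
$$
Theorem \ref{thm:lct} says that $c\ge\sigma/d_i$. Since $r_i\le a_j$ for some $j\ne i$, we have $\sigma\ge n-1\ge2$. As $c<1$, this forces $d_i\ge3$. If $a_i\ge2$, then
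$$
\sigma\ \ge\ d+1-2a_i\ =\ (d_i-2)a_i+1\ \ge\ 2d_i-3\ \ge\ d_i ,
$$
which contradicts $c<1$. Thus $a_i=r_i=1$ and $c\ge\sigma/d=(d-1)/d$, as required.

Finally, recall that $\dim X=n-1\ge2$. If some weight exceeds $1$, then $d>n$, so $\alpha(X)>(n-1)/n$ and (K1) applies. Otherwise $X$ is a smooth hypersurface of degree $n$ in $\bP^n$, so $\alpha(X)\ge(n-1)/n$ and (K2) applies. In both cases $X$ is K-stable and carries a K\"ahler--Einstein metric.
\end{proof}

\begin{example}
The bound $(d-1)/d$ is attained in every family of Theorem \ref{thm:main} with $a_0=a_1=1$. Take
$$
X=\Big(z_0^d-z_1^d+\sum_{k\ge2}z_k^{d/a_k}=0\Big),\qquad D=(z_0-z_1=0)\subset X .
$$
In the chart $z_0=1$, the functions $z_2,\ldots,z_n$ are local coordinates on $X$ at $[1:1:0:\cdots:0]$, and $D$ has local equation $\sum_{k\ge2}z_k^{d/a_k}=0$. Its log canonical threshold at this point is $\sum_{k\ge2}a_k/d=(d-1)/d$.
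\end{example}

\end{document}
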